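\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Mixing of all local observables in long-range\\ dual-unitary kicked chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kicked spin chains can be dual-unitary for any interaction range $r$. Their correlations have been evaluated for $r=2$ and four-site observables, which leaves open whether larger observables relax. We settle this question for all homogeneous spin-$1/2$ chains of this type, with any range and any multi-spin couplings. Either the chain is one of two free models, or the connected correlations of \emph{all} local observables decay exponentially. One explicit number decides between the two cases, and in the second there are no local or pseudolocal conserved charges. We also give a necessary and sufficient condition for dual unitarity at any on-site dimension, and explicit spin-$1/2$ transfer matrices for every range and every size of the observables. For the $r=2$ kicked Ising chain we find modes that decay more slowly than all four-site modes.
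\end{abstract}

\section{Introduction}

An interacting, periodically driven spin chain is expected to be mixing: in the infinite system, connected correlations between any two local observables should tend to zero. Proving this for a given model is difficult, because observables of every size have to be controlled.

Dual-unitary systems, whose evolution is unitary in space as well as in time, are a natural setting for this problem. They originate in coupled cat maps~\cite{GO} and in the self-dual kicked Ising chain (KIC)~\cite{AWGG,BKP18}; see~\cite{review} for a review. Their correlations are confined to the edges of the light cone, where they are generated by finite transfer matrices~\cite{BKP19,GBAWG}. Osipov, Spyra, Schumann, Guhr and Gutkin~\cite{OSSGG} constructed dual-unitary kicked chains of arbitrary range $r$, and evaluated the correlations of four-site observables for $r=2$. Pathak obtained the entanglement dynamics of such chains~\cite{P1} and found dual-unitary $p$-body Ising models~\cite{P2}.

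These results do not establish mixing. The transfer matrix grows exponentially with the size of the observables, and there are dual-unitary circuits in which small observables relax while larger ones do not~\cite{BP}. The obstruction is a \emph{soliton}, a local operator that the dynamics merely translates. Solitons correspond to local conserved charges~\cite{BKP20,HMP}, but this correspondence does not say whether a given model has any. For Clifford dynamics the question is one of polynomial algebra~\cite{GUWZ,CL,KR}. For Hamiltonian chains, local charges can often be excluded by Shiraishi's method~\cite{Shiraishi,Chiba}, which does not give decay of correlations. Ruelle--Pollicott resonances of the nearest-neighbor self-dual KIC are studied in~\cite{YH}, and we claim no priority for the case $r=1$.

In this work we prove a dichotomy for the whole family of homogeneous spin-$1/2$ chains of Ref.~\cite{OSSGG}. \emph{If the light-cone correlation of one particular two-spin operator decays, then the correlations of all local observables decay exponentially.} For each $r$ there are only two exceptional chains, and both are free. No genericity assumption, disorder average or Clifford structure is needed. We also show that this family contains every dual-unitary spin-$1/2$ kicked chain of range $r$, whereas larger on-site dimensions admit further models, which we characterize. Finally, we extend the explicit calculation of correlations to all $r$ and all local observables.

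\paragraph*{Outline:} Section~\ref{s:ideas} explains the mechanism in the simplest case. Section~\ref{s:family} classifies the dual-unitary chains, and Sec.~\ref{s:corr} gives their correlation functions. The main theorem is proved in Sec.~\ref{s:mix}. Section~\ref{s:r2} treats the two $r=2$ models of Ref.~\cite{OSSGG}, and Sec.~\ref{s:concl} concludes. Three proofs are placed in the appendices.

\section{Main ideas}\label{s:ideas}

We label spins by $s_n\in\{0,1\}$ and add spin configurations modulo $2$. The Pauli operators are $X_n,Y_n$ and $Z_n=(-1)^{s_n}$, and functions of $s$ are identified with diagonal operators. The spin-$1/2$ chains of Ref.~\cite{OSSGG} have the Floquet operator $e^{-iH_K}e^{-iH_I}$ with
\[
H_K=\frac\pi4\sum_nX_n,\qquad H_I=\frac\pi4\sum_nZ_nZ_{n+r}-F,\qquad F(s)=\sum_nf_n(s_n,\dots,s_{n+r-1}),
\]
where the real functions $f_n$ are arbitrary. The chain is \emph{homogeneous} if $f_n=f$ for all $n$, and \emph{$r$-periodic} if $f_{n+r}=f_n$.

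Let $\mathsf H$ be the Hadamard gate and $S=\mathrm{diag}(1,-i)$. Then $e^{-i\pi X/4}=S\mathsf HS$ and $e^{-i\pi ZZ'/4}\propto i^{s}i^{s'}(-1)^{ss'}$. Up to conjugation by $S^{\otimes N}$ and a global phase, the Floquet operator on a ring of $N$ sites is therefore
\begin{equation}\label{U}
U=\mathsf H^{\otimes N}U_I,\qquad U_I=(-1)^{q(s)}e^{iF(s)},\qquad q(s)=\sum_ns_ns_{n+r}.
\end{equation}

Let $\tau$ denote the shift by one site to the right, acting on configurations, states or operators. The Floquet operator in the frame moving with the light cone, $U_c=\tau^{-r}U$, has the matrix elements
\begin{equation}\label{Uc}
\langle s'|U_c|s\rangle=2^{-N/2}(-1)^{\sum_n(s_n+s'_n)s_{n+r}}\,e^{iF(s)}.
\end{equation}
The sign drops out on the diagonal. Hence $\Tr\,U_c$ is the partition function of a classical one-dimensional chain with weight $e^{iF}$.

We will see that if some correlation fails to decay, the shortest soliton is a Hermitian unitary $A$ with $AU_cA=\epsilon U_c$, $\epsilon=\pm1$, that anticommutes with some $Z_m$. Conjugation by $A$ multiplies $U_c$ by $\epsilon$ and $U_cZ_m$ by $-\epsilon$. Thus, on every sufficiently large ring,
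\begin{equation}\label{test}
\Tr\,U_c\cdot\Tr\,(U_cZ_m)=0,
\end{equation}
whatever the size of $A$. For the field $F=-d\sum_nZ_n$ the left-hand side is proportional to $\sin d\,\cos^{2N-1}d$, so solitons require $\sin2d=0$.

For multi-spin couplings the classical partition function can vanish, and then this test gives no information. We will therefore use traces of $U_c^T$ with spin projectors inserted. A soliton forces some of these traces to be nonzero for every large even $T$. It also imposes symmetries on them, and we show that the two requirements conflict when $T\equiv2\pmod 4$.

\section{The complete family of long-range dual-unitary kicked chains}\label{s:family}

\subsection{Arbitrary on-site dimension}

Consider $U=u^{\otimes N}\exp[i\sum_n\mathcal F_n(s_n,\dots,s_{n+r})]$ with $N>2r$. Here $s_n\in\{0,\dots,L-1\}$, $u$ is any $L\times L$ unitary, and the $\mathcal F_n$ are any real functions. A \emph{line} $\ell=(\ell^1,\dots,\ell^T)$ is a sequence of spin values, with $\ell^{T+1}=\ell^1$. The dual operator $\tilde V_n$ acts on $r$ lines. Its only nonzero elements are
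\[
\langle\ell_0,\dots,\ell_{r-1}|\tilde V_n|\ell_1,\dots,\ell_r\rangle=\prod_{t=1}^T\langle\ell_0^{t+1}|u|\ell_0^t\rangle\,e^{i\mathcal F_n(\ell^t_0,\dots,\ell^t_r)} .
\]
Expanding both sides in the product basis gives $\Tr\,U^T=\Tr(\tilde V_1\cdots\tilde V_N)$. A product of $r$ consecutive $\tilde V_n$ is the dual operator of Ref.~\cite{OSSGG}, up to the order of its kick and interaction factors. A unitary whose entries all have modulus $L^{-1/2}$ is called a complex Hadamard matrix.

\begin{proposition}\label{p:class}
For $T\ge2$ the following statements are equivalent.
\begin{itemize}
\item[(a)] All eigenvalues of $\tilde V_1\cdots\tilde V_N$ have modulus one.
\item[(b)] Every $\tilde V_n$ is unitary.
\item[(c)] The kick $u$ is a complex Hadamard matrix, and so is $\big(L^{-1/2}e^{i\mathcal F_n(s,\sigma,s')}\big)_{s,s'}$ for every $n$ and every value $\sigma$ of the $r-1$ intermediate spins.
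\end{itemize}
\end{proposition}

\begin{proof}
Write $\tilde V_n=\tilde D\,W_n^{\otimes T}$, where $\tilde D$ is diagonal with entries $\prod_t\sqrt L\langle\ell_0^{t+1}|u|\ell_0^t\rangle$, and $\langle s,\sigma|W_n|\sigma,s'\rangle=L^{-1/2}e^{i\mathcal F_n(s,\sigma,s')}$. Up to permutations of rows and columns, $W_n$ is the direct sum over $\sigma$ of the matrices in (c). This gives (c)$\Rightarrow$(b)$\Rightarrow$(a).

The rows of $W_n$ have unit length. By Hadamard's inequality $|\det W_n|\le1$, with equality only if $W_n$ is unitary. Next, $|\det\tilde D|$ is a positive power of $\prod_{s,s'}L|u_{ss'}|^2$. The factors of this product have arithmetic mean one, so $|\det\tilde D|\le1$, with equality only if they all equal one. Statement (a) forces equality in all these bounds, which is (c).
\end{proof}

\noindent\textbf{Remark.} Ref.~\cite{OSSGG} proves dual unitarity for $\mathcal F_n=h(s_n,s_{n+r})+f_n$, with $e^{ih}/\sqrt L$ a complex Hadamard matrix. For $L\ge3$ and $r\ge2$, condition (c) allows more. An example is $\mathcal F_n=\frac{2\pi}L\varepsilon(s_{n+1})s_ns_{n+r}$, where $\varepsilon$ takes both values $\pm1$. The mixed difference of the total phase in $s_n$ and $s_{n+r}$ then depends on $s_{n+1}$ modulo $2\pi$, which is impossible for $h+f_n$. Such controlled families of Hadamard matrices are known building blocks of biunitary constructions~\cite{RV}. Proposition~\ref{p:class} shows that here they are also necessary.

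\subsection{Spin-$1/2$ chains}

Every $2\times2$ complex Hadamard matrix equals $D_1\mathsf HD_2$ with diagonal unitaries $D_1,D_2$. Condition (c) thus gives $e^{i\mathcal F_n(s,\sigma,s')}=(-1)^{ss'}e^{ig_n(s,\sigma)+ig'_n(\sigma,s')}$. After an on-site conjugation, the functions $g_n,g_n'$ and the diagonal factors of $u$ can all be absorbed into $F$. Hence (\ref{U}) is the most general dual-unitary spin-$1/2$ chain of this kind. It includes the spin-$1/2$ dual-unitary models of Refs.~\cite{P1,P2}. From now on $L=2$.

\section{Correlation functions of arbitrary local observables}\label{s:corr}

We work on the infinite chain, with normalized trace $\av{\cdot}$, scalar product $(O,O')=\av{O^\dagger O'}$ and associated norm $\|O\|$. Put $\cU(O)=UOU^{-1}$ and $\Theta=\tau^{-r}\cU$. For traceless $Q_1,Q_2$ supported on the sites $1,\dots,k$, the correlation function is
\[
C(n,t)=\av{\tau^n(Q_2)\,\cU^t(Q_1)}.
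\]

For finitely supported binary patterns $a,b$, the strings $P(a,b)=X^aZ^b$ form an orthonormal basis of the local operators. Let $e_n$ be the pattern with a single $1$ at site $n$. Define
\[
\phi_a(s)=e^{i[F(s+a)-F(s)]},\qquad\hat\phi_a(c)=\av{\phi_aZ^c},\qquad\lambda_a=\av{\phi_a}.
\]
We have $U_IX^aU_I^{-1}=(-1)^{q(a)}X^aZ^{\tau^ra+\tau^{-r}a}\phi_a$, and the kick exchanges $X$ with $Z$. Therefore
\begin{equation}\label{step}
\cU P(a,b)=\sum_c(-1)^{q(a)+a\cdot c}\,\hat\phi_a(b+c+\tau^ra+\tau^{-r}a)\,P(c,a).
\end{equation}

The \emph{hull} of a pattern $a\ne0$ is the smallest interval containing its support. We call $P(a,b)$ \emph{right-moving with hull $J$} if $a$ and $\tau^rb$ both have hull $J$, and \emph{left-moving} if $P(b,a)$ is right-moving. Such strings extend over $|J|+r$ sites. Let $\cP_+$ and $\cP_-$ project onto the right- and left-moving strings that extend over at most $k$ sites.

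The transfer matrix $\hat T_J$ is the compression of $\Theta$ to the right-moving strings $|\alpha,\alpha')=P(\alpha,\tau^{-r}\alpha')$ with hull $J$. By (\ref{step}), its only nonzero elements are
\begin{equation}\label{T}
(\alpha'',\alpha|\hat T_J|\alpha,\alpha')=(-1)^{\alpha\cdot\tau^r(\alpha+\alpha'')}\,\hat\phi_\alpha\big(\tau^r(\alpha+\alpha'')+\tau^{-r}(\alpha+\alpha')\big).
\end{equation}
For $J=[m,m+w]$ it is a contraction of dimension $\max(1,4^{w-1})$. In a homogeneous chain it does not depend on $m$, and we write $\hat T_w$.

\begin{proposition}\label{p:corr}
Let $t_1=\lfloor(k-1)/r\rfloor+5$.
\begin{itemize}
\item[(a)] For arbitrary $f_n$ and $t\ge2t_1$,
\begin{equation}\label{C}
C(n,t)=\sum_\pm\big(\cU^{-t_1}\tau^nQ_2^\dagger,\ \cP_\pm(\cU\cP_\pm)^{t-2t_1}\,\cU^{t_1}Q_1\big),
\end{equation}
and the term with sign $\pm$ vanishes unless $|n\mp rt|<k$.
\item[(b)] In an $r$-periodic chain, $\cP_+\Theta\cP_+=\bigoplus_{|J|\le k-r}\hat T_J$, and for $t\ge2t_1$
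\[
|C(n,t)|\le\|Q_1\|\,\|Q_2\|\max_{|J|\le k-r}\|\hat T_J^{\,t-2t_1}\|.
\]
The maximum is understood as zero if $k\le r$.
\item[(c)] In an $r$-periodic chain, $(P',\Theta^tP)=(P',\hat T_J^{\,t}P)$ for all $t\ge0$ and all right-moving strings $P,P'$ with hull $J$.
\end{itemize}
\end{proposition}

\begin{proof}
See Appendix~\ref{a:corr}. The argument adapts the light-cone analysis of Refs.~\cite{BKP19,HMP} to the strings $P(a,b)$.
\end{proof}

By (c), every eigenvalue of $\hat T_J$ occurs in some correlation function. For short hulls the eigenvalues have a closed form.

\begin{proposition}\label{p:closed}
Let $F=\sum_nf(s_n,\dots,s_{n+\rho})$ with $\rho<r$, and let $w<2(r-\rho)$. The nonzero eigenvalues of $\hat T_w$ are the nonzero numbers $\lambda_\alpha$, where $\alpha$ has hull $[0,w]$. Moreover $(\alpha,\alpha|\Theta^t|\alpha,\alpha)=\lambda_\alpha^t$ for all $t\ge0$.
\end{proposition}

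\begin{proof}
In a nonzero element (\ref{T}), the argument of $\hat\phi_\alpha$ is supported in $[-\rho,w+\rho]$. Since $\alpha+\alpha'$ and $\alpha+\alpha''$ are supported in $[1,w-1]$, it follows that $\alpha+\alpha'$ vanishes below $r-\rho$ and $\alpha+\alpha''$ vanishes above $w-(r-\rho)$. A state $|\alpha,\alpha')$ with both an incoming and an outgoing transition obeys both restrictions, so $\alpha=\alpha'$. The only transitions between such states are diagonal, with amplitude $\lambda_\alpha$. This gives $\Tr\,\hat T_w^{\,t}=\sum_\alpha\lambda_\alpha^t$ for $t\ge1$ and, with Proposition~\ref{p:corr}(c), the last claim.
\end{proof}

Thus all decay rates of observables on $k\le3r-2\rho$ sites are averages of classical phases. The homogeneous case solved in Ref.~\cite{OSSGG} is $r=2$, $\rho=1$, $k=4$.

\section{Mixing of homogeneous chains}\label{s:mix}

Call a homogeneous chain \emph{free} if $|\lambda_{e_0}|=1$. This means that $\phi_{e_0}$ is constant. The constant is $\pm1$, because flipping $s_0$ inverts $\phi_{e_0}$. So the free chains are those with $e^{iF}\propto1$ or $e^{iF}\propto\prod_nZ_n$.

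\begin{theorem}
Consider a homogeneous chain (\ref{U}) with any $r\ge1$ and any $f$. If it is free, then $\cU(Z_{n-r}X_n)=\pm Z_nX_{n+r}$. Otherwise every $\hat T_w$ has spectral radius less than one, and for every $k$ there are $c_k<\infty$ and $\Lambda_k<1$ such that
\begin{equation}\label{decay}
|C(n,t)|\le c_k\Lambda_k^{\,t}\,\|Q_1\|\,\|Q_2\|
\end{equation}
for all traceless $Q_1,Q_2$ on $k$ consecutive sites, all $n$ and all $t\ge0$.
\end{theorem}

For example, $F=-\sum_n\big(dZ_n+\sum_{j=1}^{r-1}J_jZ_nZ_{n+j}\big)$ gives $\lambda_{e_0}=\cos2d\prod_j\cos^22J_j$. This chain is mixing unless $d$ and all $J_j$ are multiples of $\pi/2$.

\subsection{The shortest soliton}

By a soliton we mean a local eigenoperator of $\Theta$. The solitons span an algebra $\cS$ that is closed under taking adjoints, cf.~\cite{BP}.

\begin{lemma}\label{l:sol}
In an $r$-periodic chain, every element of $\cS$ is a combination of the identity and right-moving strings. Suppose that some $\hat T_J$ has an eigenvalue of modulus one. Then there are an interval $[m,m+w]$ and a combination $A$ of right-moving strings with this hull such that
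\[
A=A^\dagger=A^{-1},\qquad\Theta A=\epsilon A,\qquad\epsilon=\pm1 .
\]
If the chain is homogeneous, then in addition $\Theta^2$ is the identity on $\cS$.
\end{lemma}

\begin{proof}
The traceless part of a soliton is zero or a soliton, so let $O$ be a traceless soliton. Apply (\ref{C}) with $Q_1=O$, $Q_2=O^\dagger$, $n=rt$ and $t$ large. Only the upper sign contributes, and $\|O\|^2=|C|\le\|O\|\,\|\cP_+O\|$. Hence $O=\cP_+O$.

By Proposition~\ref{p:corr}(b), each nonzero component of $O$ with fixed hull $J$ is an eigenvector of $\hat T_J$ with unimodular eigenvalue. Any such eigenvector is itself a soliton, since $\hat T_J$ is a compression of the isometry $\Theta$. Thus $\cS=\mathbb C\oplus\bigoplus_J\cS_J$, where $\cS_J$ consists of the elements with hull $J$. They anticommute with $Z_n$ at the ends of $J$ and commute with $Z_n$ outside $J$.

Choose a shortest $J=[m,m+w]$ with $\cS_J\neq0$, and take $A,A'\in\cS_J$. The product $A^\dagger A'\in\cS$ commutes with all $Z_n$, $n\notin[m+1,m+w-1]$, so by minimality it is a scalar. Hence $\cS_J$ is spanned by one unitary $A$. As $\cS_J$ is closed under adjoints, $A$ can be chosen Hermitian, and its eigenvalue $\epsilon$ is then real.

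In a homogeneous chain all translates of $A$ are solitons. Let $0\ne O\in\cS_{J'}$, and let $A'$ be the translate whose hull has the same left end as $J'$. Then $OA'$ has only components with hulls shorter than $J'$. By induction on $|J'|$, the translates of $A$ generate $\cS$, and so $\Theta^2=1$ on $\cS$.
\end{proof}

\subsection{Transfer operator across the light rays}

In this subsection the chain is homogeneous, and we assume that the soliton $A$ exists. We translate it so that its hull is $[0,w]$.

Write $F=\sum_nf(s_n,\dots,s_{n+\rho})$ modulo $2\pi$ with the least possible $\rho$, so that $\rho<r$. For $\rho\ge1$ define
\begin{equation}\label{psi}
\psi(s_0,\dots,s_\rho)=\exp i\big[f(s)+f(s+e_0+e_\rho)-f(s+e_0)-f(s+e_\rho)\big].
\end{equation}
For fixed intermediate spins, $e^{if}$ is a $2\times2$ matrix in $(s_0,s_\rho)$, and it is singular exactly when $\psi=1$. If $\psi\equiv1$, then $e^{if}$ factorizes into a phase independent of $s_\rho$ and a phase independent of $s_0$. Regrouping the terms of $F$ would then lower $\rho$. Hence $\psi\not\equiv1$.

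We return to binary lines of period $T$. Put $(D\ell)^t=\ell^t+\ell^{t+1}$ and $\mathbf 1=(1,\dots,1)$. To \emph{flip} a line is to add $\mathbf 1$ to it. The map $D$ annihilates $\mathbf 1$, and its image consists of all lines of even weight. On functions of $r$ lines define
\begin{align}
(V\Psi)(\ell_0,\dots,\ell_{r-1})&=2^{-T/2}\sum_{\ell_r}(-1)^{D\ell_0\cdot\ell_r}\,(\Phi\Psi)(\ell_1,\dots,\ell_r),\label{V}\\
\Phi(\ell_1,\dots,\ell_r)&=\prod_{t=1}^Te^{if(\ell^t_{r-\rho},\dots,\ell^t_r)}.\nonumber
\end{align}
By (\ref{Uc}), $V$ is the spatial transfer operator for $\Tr\,U_c^T$. It combines a phase with a Kramers--Wannier transformation of one line, and it is not unitary.

Fix a ring with $N>w+4r$ sites. The relation $\Theta A=\epsilon A$ involves only the sites $-r,\dots,w+r$, so $AU_cA=\epsilon U_c$ on this ring. Let $\cR_T$ be the range of $V^{N-r}$. Clearly $V\cR_T\subseteq\cR_T$.

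\begin{lemma}\label{l:sym}
Every $\Psi\in\cR_T$ has the following properties.
\begin{itemize}
\item[(a)] Flipping the last argument multiplies $\Phi\Psi$ by $\epsilon^T$.
\item[(b)] Flipping any one of the first $r-\rho$ arguments leaves $\Psi$ unchanged.
\item[(c)] If $\rho\ge1$, then $\prod_t\psi(\ell^t_{r-\rho},\dots,\ell^t_r)=1$ on the support of $\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x=(\ell_1,\dots,\ell_r)$ and $y=(\ell_{r+1},\dots,\ell_{2r})$. Let $\Pi_t$ project the spins $1,\dots,2r$ onto the values $\ell_1^t,\dots,\ell_{2r}^t$. Using (\ref{Uc}) and summing over the remaining lines, we get
\begin{equation}\label{mu}
\mu(x,y):=\Tr\,(U_c\Pi_T\cdots U_c\Pi_1)=V^r(x,y)\,V^{N-r}(y,x).
\end{equation}
Conjugate every factor in the trace by $\tau^{2r}(A)$. This multiplies each $U_c$ by $\epsilon$ and flips only the spin $2r$ in each $\Pi_t$. So flipping $\ell_{2r}$ multiplies $\mu$ by $\epsilon^T$.

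The element $V^r(x,y)$ is a single product of $r$ nonzero factors. It depends on $\ell_{2r}$ only through $(-1)^{D\ell_r\cdot\ell_{2r}}\Phi(y)$, and the sign is unchanged by the flip. Hence (a) holds for each column of $V^{N-r}$.

(b) By (\ref{V}), $V\Psi$ is always invariant under flipping its first argument. If $\Psi$ is invariant in argument $j<r-\rho$, then $V\Psi$ is invariant in argument $j+1$, because $\Phi$ does not involve $\ell_j$. The claim follows since $N-r\ge r-\rho$.

(c) Apply (a) at a point of the support, and again at the point obtained by flipping $\ell_{r-\rho}$. By (b), the values of $\Psi$ cancel in the ratio of the two equations. What remains is (c).
\end{proof}

\begin{lemma}\label{l:nonzero}
$\cR_T\ne0$ for all sufficiently large even $T$.
\end{lemma}

\begin{lemma}\label{l:two}
If $\rho\ge1$, then $\psi^\nu$ is constant for some integer $\nu\ge1$, and the least such $\nu$ is a power of two.
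\end{lemma}

These lemmas are proved in Appendices~\ref{a:nonzero} and~\ref{a:two}.

\subsection{Proof of the theorem}

The statement about free chains follows from (\ref{step}). Suppose now that some $\hat T_w$ has a unimodular eigenvalue, so that $A$ exists. We show that the chain is free. The bound (\ref{decay}) for all other chains then follows from Proposition~\ref{p:corr}(b).

\medskip\noindent\emph{Case 1: $\rho=0$.} Take $T=1$, so that $D=0$. The constant function is an eigenvector of $V$ with eigenvalue $(e^{if(0)}+e^{if(1)})/\sqrt2$. If this number vanishes, the chain is free. If it does not, the constant function lies in $\cR_1$. Lemma~\ref{l:sym}(a) then gives $e^{if(1)}=\epsilon e^{if(0)}$, and the chain is again free.

\medskip\noindent\emph{Case 2: $\rho\ge1$ and $\psi$ is constant.} Here $\psi\ne1$ everywhere, so $\cR_1=0$ by Lemma~\ref{l:sym}(c). On the other hand, for $T=1$ the operator $V$ preserves the space of functions of the last $\rho$ arguments. On that space it is, up to permutations of rows and columns, the direct sum of the nonsingular $2\times2$ matrices $e^{if}/\sqrt2$. Hence $V^{N-r}\neq0$, a contradiction.

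\medskip\noindent\emph{Case 3: $\rho\ge1$ and $\psi$ is not constant.} By Lemma~\ref{l:nonzero} we can fix $T\equiv2\pmod4$ with $\cR=\cR_T\ne0$. We derive a contradiction in four steps.

\smallskip\emph{Step 1: $V\cR=\cR$.} Let $\mathcal E$ be the space of functions $\Psi$ for which $\Phi\Psi$ is invariant under flipping the last line. By Lemma~\ref{l:sym}(a), $\cR\subseteq\mathcal E$. For $\Psi\in\mathcal E$, the Fourier coefficients of $\Phi\Psi$ in $\ell_r$ vanish at odd weight, while $V\Psi$ lists all those of even weight. So $V$ is injective on $\mathcal E$, and therefore $V\cR=\cR$.

\smallskip\emph{Step 2: frozen functions.} For $\chi:\{0,1\}^j\to\{\pm1\}$ and a position $1\le p\le r-j+1$, put
\[
\chi_p=\prod_{t=1}^T\chi(\ell^t_p,\dots,\ell^t_{p+j-1}).
\]
Call $\chi$ \emph{frozen} if there is a sign $c$ such that $(\chi_p-c)\Psi=0$ for all $\Psi\in\cR$. This property does not depend on $p$. Indeed, for $p+j-1<r$ we have $(\chi_p-c)\Psi\in\mathcal E$ and
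\[
V(\chi_p-c)\Psi=(\chi_{p+1}-c)V\Psi .
\]
By Step 1, the conditions at $p$ and $p+1$ are equivalent.

A nonconstant frozen function exists. The least exponent $\nu$ in Lemma~\ref{l:two} exceeds one and is therefore even. Then $\psi^{\nu/2}$ is a constant times a nonconstant $\pm1$-valued function, and the latter is frozen by Lemma~\ref{l:sym}(c).

\smallskip\emph{Step 3: the shortest frozen function.} Take a nonconstant frozen $\chi$ with the least number $j$ of variables. By minimality it depends on its first and on its last variable. By Lemma~\ref{l:sym}(a), the support of each $\Psi\in\cR$ is invariant under flipping the last line. Placing $\chi$ at the last position, we see that $\chi(s)\chi(s+e_j)$ is frozen. This product does not depend on $s_j$, so by minimality it is constant. It equals $-1$, because $\chi$ does depend on $s_j$. The same argument applies at the first position, by Lemma~\ref{l:sym}(b). Hence
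\begin{equation}\label{odd}
\chi(s+e_1)=\chi(s+e_j)=-\chi(s).
\end{equation}

\smallskip\emph{Step 4: flipping every second spin.} Place $\chi$ at the last position and let $\Psi\in\cR$. By (\ref{odd}), on the support of $\Psi$ the parity $\mathbf 1\cdot\ell_r$ is determined by $\ell_1,\dots,\ell_{r-1}$. The line $\xi=(1,0,1,0,\dots,1,0)$ satisfies $D\xi=\mathbf 1$. Therefore (\ref{V}) gives
\[
(V\Psi)(\ell_0+\xi,\ell_1,\dots,\ell_{r-1})=\pm(V\Psi)(\ell_0,\ell_1,\dots,\ell_{r-1}).
\]
Since $V\cR=\cR$, the support of every element of $\cR$ is invariant under adding $\xi$ to the first line. By (\ref{odd}), this operation multiplies $\chi_1$ by $(-1)^{T/2}=-1$. But $\chi_1$ is constant on the support. So all supports are empty, contradicting $\cR\neq0$. \hfill$\Box$

\subsection{Absence of conserved charges}

Extensive observables $\sum_ne^{-i\theta n}\tau^nQ$ of momentum $\theta$, with $Q$ local and traceless, have the scalar product per site $(Q,Q')_\theta=\sum_ne^{i\theta n}(\tau^nQ,Q')$. Removing null vectors and completing gives a Hilbert space $\mathcal H_\theta$, on which $\cU$ acts unitarily. Its invariant vectors are the pseudolocal conserved charges~\cite{Doyon}.

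\begin{corollary}
If a homogeneous chain is not free, then $\cU$ has purely absolutely continuous spectrum on every $\mathcal H_\theta$. In particular, the chain has no nontrivial local or pseudolocal conserved charge.
\end{corollary}

\begin{proof}
Let $Q$ act on $k$ consecutive sites. For large $t$, $(Q,\cU^tQ)_\theta$ is a sum of fewer than $4k$ nonzero terms by Proposition~\ref{p:corr}(a), and each obeys (\ref{decay}). The spectral measure of $Q$ thus has summable Fourier coefficients and is absolutely continuous. Such vectors are dense, and the absolutely continuous subspace is closed.
\end{proof}

\section{Explicit results for the $r=2$ KIC}\label{s:r2}

\subsection{Non-homogeneous interactions}

The non-homogeneous model of Ref.~\cite{OSSGG} has $F=-d\sum_nZ_n-G\sum_{n\ \mathrm{odd}}Z_nZ_{n+1}$. It is $2$-periodic, so Lemma~\ref{l:sol} and the test (\ref{test}) apply on large rings of even length. From (\ref{Uc}),
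\[
\Tr\,U_c=z^{N/2},\qquad\Tr\,(U_cZ_m)=-ie^{-iG}\sin2d\;z^{N/2-1},\qquad z=e^{iG}+e^{-iG}\cos2d .
\]
If $\sin2d\ne0$, both traces are nonzero. Then no $\hat T_J$ has a unimodular eigenvalue, and (\ref{decay}) holds. If $\sin2d=0$, then $\phi_\alpha=1$ for $\alpha=e_1+e_2$, and $|\alpha,\alpha)$ is a soliton. Thus, for every $G$, this model is mixing if and only if $\sin2d\ne0$.

\subsection{Homogeneous interactions}

Now let $F=-\sum_n(dZ_n+GZ_nZ_{n+1})$. By the theorem, the chain is mixing unless $\sin2d=\sin2G=0$. Proposition~\ref{p:closed} gives
\[
\hat T_0=\cos2d\,\cos^22G,\qquad\hat T_1=\cos^22d\,\cos^22G,
\]
which are the nontrivial eigenvalues found in Ref.~\cite{OSSGG}.

Five-site observables also involve the $4\times4$ matrix $\hat T_2$. Label its patterns as $\alpha=e_0+xe_1+e_2$ with $x\in\{0,1\}$. Averaging $\phi_\alpha$ over $s_0,s_1,s_2$ in (\ref{T}) gives
\[
(x'',x|\hat T_2|x,x')=
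\begin{cases}
\frac12\sum_{\sigma=\pm1}\kappa_\sigma(x')\,\kappa_\sigma(x''),&x=0,\\[1mm]
\cos2d\;\kappa_0(1+x')\,\kappa_0(1+x''),&x=1,
\end{cases}
\]
where $\kappa_\sigma(0)=\cos2G\cos(2d+2\sigma G)$ and $\kappa_\sigma(1)=-\sin2G\sin(2d+2\sigma G)$.

On the lines $d=\pi/4$ and $G=\pi/4$ we have $\hat T_0=\hat T_1=0$, so all four-site correlations vanish after a finite time. Five-site correlations in general do not.
\begin{itemize}
\item[(i)] For $d=\pi/4$ only $x=0$ contributes. By Proposition~\ref{p:corr}(c), the observable $Q_1=Q_2=Z_1Y_3X_5$, written in the basis of (\ref{U}), has $C(2t,t)=\big(\tfrac14\sin^24G\big)^t$.
\item[(ii)] For $G=\pi/4$ the label $x$ must alternate. The two steps have amplitudes $\cos^22d$ and $\cos2d\,\sin^22d$, so $\hat T_2$ has the eigenvalues $\pm(\cos^32d\,\sin^22d)^{1/2}$.
\end{itemize}
The four-site spectrum therefore does not bound the relaxation rates of the chain.

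\section{Conclusion}\label{s:concl}

We have characterized the dual-unitary kicked chains of range $r$ and expressed all local two-point functions of the spin-$1/2$ chains through the matrices (\ref{T}). A homogeneous spin-$1/2$ chain is either free or exponentially mixing for all local observables, according to whether $|\lambda_{e_0}|=1$. This covers the self-dual KIC at $d=\pi/3$, for which Ref.~\cite{OSSGG} reports Poissonian level statistics. Whatever causes these statistics, the infinite chain has no local or pseudolocal charge at that point.

Two questions remain open. Our rates depend on the size $k$ of the observables, and we do not know whether $\Lambda_k$ can be bounded away from one uniformly in $k$. Also, the proof of the theorem uses two-level sites in an essential way. It would be interesting to know whether the dichotomy extends to the chains with $L\ge3$ in Proposition~\ref{p:class}, in particular to coupled cat maps.

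\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition~\ref{p:corr}}\label{a:corr}

By (\ref{step}), $C(n,t)$ is a sum over paths of non-identity strings $P(a_j,a_{j-1})$, $j=0,\dots,t$. Fix a path with nonzero amplitude. Let $[m_j,M_j]$ be the hull of $a_j$, with $m_j=+\infty$ and $M_j=-\infty$ if $a_j=0$. The $j$-th string has right end $R_j=\max(M_j,M_{j-1})$ and left end $R'_j=\min(m_j,m_{j-1})$. Put $\Delta_j=R_{j+1}-R_j$ and $\Delta'_j=R'_{j+1}-R'_j$.

\emph{Motion of the ends.} The function $\phi_a$ depends only on spins within distance $r-1$ of the hull of $a$. So the rightmost nonzero entry of $a_{j+1}+a_{j-1}$ lies exactly at $M_j+r$, and this pattern vanishes if $a_j=0$. There are two types of step.
\begin{itemize}
\item[(I)] If $M_{j-1}=M_j+r$, then $M_{j+1}<M_j+r$ and $-r\le\Delta_j<0$. If the next step is also of type I, then $\Delta_j=-r$.
\item[(II)] Otherwise $M_{j+1}=\max(M_{j-1},M_j+r)$ and $0\le\Delta_j\le r$. All later steps are of type II, with increment $r$.
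\end{itemize}
Hence $\Delta_j\in[-r,r]$ is nondecreasing, and it differs from $\pm r$ at most twice. By the mirror argument, $\Delta'_j\in[-r,r]$ is nonincreasing, and it differs from $\pm r$ at most twice.

\emph{Most steps are shifts.} The width $R_j-R'_j$ is convex in $j$ and is at most $k-1$ at both ends of the path. It therefore stays in $[0,k-1]$. At most $(k-1)/r$ steps can change it by $\pm2r$. Consequently, all but at most $t_1-1$ steps are right shifts, $\Delta_j=\Delta'_j=r$, or left shifts, $\Delta_j=\Delta'_j=-r$.

Suppose that step $j$ is a right shift. By monotonicity, $\Delta=r$ at all later steps and $\Delta'=r$ at all earlier ones. So there are no left shifts, and the right shifts are consecutive. Moreover,
\[
1+rt\le R'_0+rt=R'_j+r(t-j)\le R_t\le k+rt .
\]
Since $n+1\le R_t\le n+k$, we obtain $|n-rt|<k$.

If steps $j-1$ and $j$ are both right shifts, then (II) gives $M_j=M_{j-1}+r$, and the mirror image of (I) gives $m_j=m_{j-1}+r$. So the $j$-th string is right-moving. This applies to all $j$ with $t_1\le j\le t-t_1$. Paths with left shifts are treated in the same way, and (a) follows.

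\emph{Proof of (b).} If $P(a,b)$ and $P(c,a)$ are both right-moving, the hull of $c$ is that of $a$ shifted by $r$. This gives the direct sum. In an $r$-periodic chain $\tau^r$ commutes with $\cU$, so $\cP_+(\cU\cP_+)^j=\tau^{rj}\bigoplus_J\hat T_J^{\,j}$. The involution $\Sigma P(a,b)=(-1)^{a\cdot b}P(b,a)$ exchanges $\cP_+$ and $\cP_-$. By (\ref{step}), $\Sigma\,\cU\,\Sigma$ is the transpose of $\cU$ in the string basis. The two operators $\cP_\pm(\cU\cP_\pm)^j$ thus have equal norms. They act on orthogonal subspaces, and the bound follows from (\ref{C}).

\emph{Proof of (c).} Along a path from $P$ to $\tau^{rt}P'$ both ends advance by $rt$. Every step is therefore a right shift, and every intermediate string is right-moving. \hfill$\Box$

\section{Proof of Lemma~\ref{l:nonzero}}\label{a:nonzero}

We count unimodular eigenvalues of a contraction, as is done for the form factor in Ref.~\cite{BKP18}. On the ring, let $\mathcal D$ be the orthogonal projector onto the operators that commute with $Z_1,\dots,Z_{2r}$. Put $\mathcal M(O)=U_c\mathcal D(O)U_c^{-1}$. We have $\mathcal D(O)=\sum\Pi O\Pi$, where $\Pi$ runs over the projectors onto configurations of these $2r$ spins. A map $O\mapsto KOK^\dagger$ has trace $|\Tr\,K|^2$, so
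\begin{equation}\label{sumrule}
\Tr\,\mathcal M^T=\sum_{x,y}|\mu(x,y)|^2 .
\end{equation}

The map $\mathcal M$ is a contraction and fixes the identity. Suppose $\mathcal MO=\zeta O$ with $O\neq0$ and $|\zeta|=1$. Comparing norms gives $\mathcal DO=O$, and hence $U_cOU_c^{-1}=\zeta O$. Every string $P(a,b)$ in $O$ has $a$ supported in $[2r+1,N]$. By (\ref{step}) and the eigenvalue equation, $b$ is then supported in $[r+1,N-r]$.

The interaction terms that touch $[2r+1,N]$ involve only the sites $r+1,\dots,N+r$, which are distinct on the ring. The equation $\cU O=\zeta\tau^rO$ involves only these sites and these terms. It therefore also holds for the same combination of strings on the infinite chain. By Lemma~\ref{l:sol}, $\zeta^2=1$.

As $T\to\infty$ through even values, (\ref{sumrule}) thus tends to the number of unimodular eigenvalues of $\mathcal M$, which is at least one. So $\mu\not\equiv0$ for large even $T$, and $V^{N-r}\ne0$ by (\ref{mu}). \hfill$\Box$

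\section{Proof of Lemma~\ref{l:two}}\label{a:two}

Consider two translates of the soliton. The operator $A_-=\tau^{-w}(A)$ anticommutes with $Z_0$ and commutes with $Z_n$ for $n>0$. The operator $A_+=\tau^\rho(A)$ anticommutes with $Z_\rho$ and commutes with $Z_n$ for $n<\rho$. A soliton that commutes with $O$ also commutes with $\Theta^{\pm1}O$. We will use
\begin{equation}\label{eom}
\Theta Z_{n+r}=X_n,\qquad\Theta^{-1}Z_{n-r}=U_I^{-1}X_nU_I=X_nZ_{n-r}Z_{n+r}\,\phi_{e_n}^{-1}.
\end{equation}

Below, $f$ stands for the single term $f(s_0,\dots,s_\rho)$. Split $F=F_<+f+F_>$, where $F_<$ contains the terms that start at negative sites and $F_>$ those that start at positive sites. Then $F_<$ involves only sites below $\rho$, and $F_>$ only sites above $0$. Factorize $\phi_{e_n}=\phi_n^<\phi_n^0\phi_n^>$ accordingly. For $0\le n\le\rho$ and a real function $g(s_0,\dots,s_\rho)$, define the unitary
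\[
K_n[g]=e^{-ig}\,X_nZ_{n+r}(\phi_n^>)^{-1}\,e^{ig}.
\]
By (\ref{eom}),
\[
K_n[0]=(\Theta Z_{n+r})\,Z_{n+r}\,(\phi^>_n)^{-1},\qquad K_n[f]=(\Theta^{-1}Z_{n-r})\,Z_{n-r}\,\phi_n^< .
\]
So $K_n[0]$ commutes with $A_-$, and $K_n[f]$ commutes with $A_+$. It follows that conjugation by $A_\mp$ acts on the argument of $K_n[g]$ as
\[
A_-:\ g(s)\mapsto g(s+e_0),\qquad A_+:\ g(s)\mapsto g(s+e_\rho)-f(s+e_\rho)+f(s).
\]
Composing these maps, we find that conjugation by $B=(A_+A_-)^2$ replaces $e^{ig}$ by $e^{ig}\psi$. With $K=K_n[0]$ this gives $B^jKB^{-j}=\psi^{-j}K\psi^j$, that is,
\begin{equation}\label{conj}
K^{-1}B^jK=\eta\,B^j,\qquad\eta(s)=\psi^j(s)/\psi^j(s+e_n).
\end{equation}

Since $B^j\in\cS$, Lemma~\ref{l:sol} shows that the diagonal part of $B^j$ is a multiple of the identity. Taking the trace of (\ref{conj}) therefore gives $\av{B^j}=\av\eta\av{B^j}$. If $\psi^j$ is not constant, we can choose $n$ with $\eta\not\equiv1$. As $|\eta|=1$, we then have $\av\eta\ne1$. Hence
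\[
\av{B^j}=0\quad\text{whenever $\psi^j$ is not constant.}
\]

The operator $B$ is a unitary on finitely many spins. The traces of its positive powers cannot all vanish, so there is a least $\nu\ge1$ for which $\psi^\nu$ is constant. Then $\av{B^j}=0$ unless $\nu$ divides $j$. The matrices $B$ and $e^{2\pi i/\nu}B$ thus have the same traces of all powers, and so the same eigenvalues with multiplicities. These eigenvalues fall into orbits of length $\nu$ under multiplication by $e^{2\pi i/\nu}$. Hence $\nu$ divides the dimension of the matrix $B$, which is a power of two. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{GO} B. Gutkin and V. Osipov, \emph{Classical foundations of many-particle quantum chaos}, Nonlinearity \textbf{29}, 325 (2016).
\bibitem{AWGG} M. Akila, D. Waltner, B. Gutkin and T. Guhr, \emph{Particle-time duality in the kicked Ising spin chain}, J. Phys. A \textbf{49}, 375101 (2016).
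\bibitem{BKP18} B. Bertini, P. Kos and T. Prosen, \emph{Exact spectral form factor in a minimal model of many-body quantum chaos}, Phys. Rev. Lett. \textbf{121}, 264101 (2018).
\bibitem{review} B. Bertini, P. W. Claeys and T. Prosen, \emph{Exactly solvable many-body dynamics from space-time duality}, arXiv:2505.11489.
\bibitem{BKP19} B. Bertini, P. Kos and T. Prosen, \emph{Exact correlation functions for dual-unitary lattice models in 1+1 dimensions}, Phys. Rev. Lett. \textbf{123}, 210601 (2019).
\bibitem{GBAWG} B. Gutkin, P. Braun, M. Akila, D. Waltner and T. Guhr, \emph{Exact local correlations in kicked chains}, Phys. Rev. B \textbf{102}, 174307 (2020).
\bibitem{OSSGG} V. Al. Osipov, M. C. Spyra, J. C. Schumann, T. Guhr and B. Gutkin, \emph{Local correlations in long-range dual-unitary kicked Hamiltonian chains}, arXiv:2606.13857.
\bibitem{P1} T. Pathak, \emph{Exact entanglement dynamics beyond nearest-neighbor dual-unitary Floquet systems}, arXiv:2606.11311.
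\bibitem{P2} T. Pathak, \emph{$p$-body $\simeq$ range $p-1$: Exact order-range mapping and dual-unitarity}, arXiv:2607.16642.
\bibitem{BP} M. Borsi and B. Pozsgay, \emph{Construction and the ergodicity properties of dual unitary quantum circuits}, Phys. Rev. B \textbf{106}, 014302 (2022).
\bibitem{BKP20} B. Bertini, P. Kos and T. Prosen, \emph{Operator entanglement in local quantum circuits I, II}, SciPost Phys. \textbf{8}, 067 and 068 (2020).
\bibitem{HMP} T. Holden-Dye, L. Masanes and A. Pal, \emph{Fundamental charges for dual-unitary circuits}, Quantum \textbf{9}, 1615 (2025).
\bibitem{GUWZ} J. G\"utschow, S. Uphoff, R. F. Werner and Z. Zimbor\'as, \emph{Time asymptotics and entanglement generation of Clifford quantum cellular automata}, J. Math. Phys. \textbf{51}, 015203 (2010).
\bibitem{CL} P. W. Claeys and A. Lamacraft, \emph{Operator dynamics and entanglement in space-time dual Hadamard lattices}, arXiv:2406.03781.
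\bibitem{KR} A. Kapustin and D. Radamovich, \emph{Chaos and thermalization in Clifford-Floquet dynamics}, arXiv:2601.00511.
\bibitem{Shiraishi} N. Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, Europhys. Lett. \textbf{128}, 17002 (2019).
\bibitem{Chiba} Y. Chiba, \emph{Proof of absence of local conserved quantities in the mixed-field Ising chain}, Phys. Rev. B \textbf{109}, 035123 (2024).
\bibitem{YH} S. Yamashika and R. Hamazaki, \emph{Quantum many-body Mpemba effect through Ruelle-Pollicott resonances}, arXiv:2603.11788.
\bibitem{RV} D. J. Reutter and J. Vicary, \emph{Biunitary constructions in quantum information}, Higher Structures \textbf{3}, 109 (2019).
\bibitem{Doyon} B. Doyon, \emph{Thermalization and pseudolocality in extended quantum systems}, Commun. Math. Phys. \textbf{351}, 155 (2017).
\end{thebibliography}

\end{document}
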